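\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=24truemm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=(\roman*),ref=(\roman*)}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Ef}{\mathfrak E}
\newcommand{\Sf}{\mathfrak S}
\newcommand{\Rf}{\mathfrak R}
\newcommand{\qq}{\mathfrak q}
\newcommand{\hh}{\mathfrak h}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Mq}{\widetilde M}
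\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Mer}{Mer}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ad}{ad}

\title[Ax--Lindemann--Weierstrass for multiple Eisenstein series]{An Ax--Lindemann--Weierstrass theorem for multiple Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove two independence theorems for multiple Eisenstein series. The first is an Ax--Lindemann--Weierstrass theorem, which extends Pila's theorem from quasimodular forms to all multiple Eisenstein series. The second treats arbitrary real M\"obius transforms of the argument. It shows that algebraic dependence between different arguments comes only from single Eisenstein series. It follows that a linear combination of multiple Eisenstein series is quasimodular as soon as it satisfies one algebraic differential equation linking two arguments which do not differ by an integer. We also obtain a converse theorem with arbitrary conductor, and we determine which of the associated $L$-functions can have a rational Euler factor.
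\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

In this paper we ask which functional equations multiple Eisenstein series can satisfy. We answer this in two situations: for arguments which are geodesically independent algebraic functions, and for arguments which are arbitrary real M\"obius transforms of one variable.

Let $\tau$ be a point of the upper half-plane $\HH$. We order $\ZZ\tau+\ZZ$ lexicographically, first by the coefficient of $\tau$ and then by the coefficient of $1$. For $k_1,\dots,k_r\ge2$ put
\[
 G_{k_1,\dots,k_r}(\tau)=\sum_{\substack{0\prec\lambda_1\prec\cdots\prec\lambda_r\\ \lambda_i\in\ZZ\tau+\ZZ}}\frac1{\lambda_1^{k_1}\cdots\lambda_r^{k_r}}\,.
\]
This is the multiple Eisenstein series of weight $k_1+\cdots+k_r$. It is called admissible if $k_r\ge3$. For $k_r=2$ one uses Eisenstein summation. Let $\Ef_k$ be the complex span of these series in weight $k$, and put $\Ef_0=\CC$. We consider the three algebras
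\[
 \Mq=\CC[G_2,G_4,G_6]\quad\subset\quad\Sf=\CC\big[G_k^{(m)}:k\ge2,\ m\ge0\big]\quad\subset\quad\Ef=\sum_{k\ge0}\Ef_k,
\]
where $G_k^{(m)}$ is the $m$-th derivative of $G_k$. The elements of $\Mq$ are the quasimodular forms for $\Gamma=\SL_2(\ZZ)$.

The subject began with the work of Gangl, Kaneko and Zagier \cite{GKZ} in depth two. Bachmann and Tasaka \cite{BT} expressed the Fourier expansion in any depth through the Goncharov coproduct. Bachmann, Kanno and Maesaka \cite{BKM} proved that $\Ef$ is stable under differentiation, and Bachmann and Kanno \cite{BKa} proved that it is graded by weight. Yu \cite{Yu} found the transformation law under $\Gamma$ and deduced that an admissible linear combination of fixed weight with real Fourier coefficients is modular. Yu also proved that in even weight $k\ge4$ the usual functional equation of the $L$-function forces modularity. Kina \cite{Ki} studied the larger spaces defined by Yu's law. These results concern one argument $\tau$ and its images under $\Gamma$.

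For modular functions, the relations between different arguments are governed by Pila's Ax--Lindemann--Weierstrass theorem \cite{Pi11,Pi13}. Functions $\tau_1,\dots,\tau_n$ are called \emph{geodesically independent} if none of them is constant and there is no identity $\tau_i=g\tau_j$ with $i\ne j$ and $g\in\GL_2(\QQ)$. We write $\Mer(V)$ for the field of all meromorphic functions on a connected complex manifold $V$. Our first main result is the following.

\begin{theorem}\label{thm:ALW}
Let $V$ be a smooth irreducible complex algebraic variety, and let $\tau_1,\dots,\tau_n$ be geodesically independent regular functions on $V$. Let $\Omega$ be a nonempty connected open subset of $V$ on which all $\tau_i$ take values in $\HH$. Then the map
\[
 \Mer(V)\otimes_\CC\Ef^{\otimes n}\longrightarrow\Mer(\Omega),\qquad
 \kappa\otimes F_1\otimes\cdots\otimes F_n\longmapsto\kappa\,F_1(\tau_1)\cdots F_n(\tau_n),
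\]
is injective.
\end{theorem}

With $\Mq$ in place of $\Ef$ and rational functions in place of $\Mer(V)$, this is Pila's theorem with derivatives \cite{Pi13}. Pila's proof uses o-minimality and the invariance under $\Gamma$. The proof of Casale, Freitag and Nagloo \cite{CFN} uses the differential equation of order three. A general element of $\Ef$ has neither property.

Geodesic independence is necessary in Theorem~\ref{thm:ALW}, because of the modular equations. Our second main result describes what happens for M\"obius transforms when this hypothesis is dropped. Let $\Kc\subset\Mer(\HH)$ be the field of functions which continue meromorphically across a dense open subset of $\RR$. It contains $\tau^s$, $\log\tau$ and $q=e^{2\pi i\tau}$, and it is stable under $\SL_2(\RR)$.

\begin{theorem}\label{thm:moebius}
Let $g_1,\dots,g_n\in\SL_2(\RR)$, and assume that no difference $g_i\tau-g_j\tau$ with $i\ne j$ is an integer constant. Put
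\[
 K_0=\Kc\big(f(g_i\tau):f\in\Mq,\ 1\le i\le n\big),\qquad K_1=\Kc\big(f(g_i\tau):f\in\Sf,\ 1\le i\le n\big).
\]
\begin{enumerate}
\item If $F_1,\dots,F_r\in\Ef$ are algebraically independent over $\Sf$, then the $nr$ functions $F_j(g_i\tau)$ are algebraically independent over $K_1$.
\item A family of functions $G_w^{(m)}(g_i\tau)$ with $w\ge3$ odd and $m\ge0$ is algebraically independent over $K_0$ if and only if it is linearly independent over $\CC$.
\end{enumerate}
\end{theorem}

The assumption on the $g_i$ only excludes the periodicity $F(\tau+1)=F(\tau)$. In particular the $g_i$ may lie in $\Gamma$ or in $\GL_2(\QQ)$ up to scalars.

\begin{example}\label{ex:hecke}
The series $G_3$ satisfies the Hecke relation
\[
 G_3\Big(\frac\tau2\Big)+G_3\Big(\frac{\tau+1}2\Big)+8G_3(2\tau)=10G_3(\tau).
\]
Nothing of this kind holds for $G_{3,5}$, which is transcendental over $\Sf$ (Remark~\ref{rem:G35}). By Theorem~\ref{thm:moebius}, all the distinct functions $G_{3,5}(g\tau)$ with $g\in\SL_2(\RR)$ are algebraically independent over $\Kc$.
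\end{example}

For two arguments we obtain a modularity criterion in which the shape of the equation is arbitrary.

\begin{corollary}\label{cor:criterion}
An element $F\in\Ef$ is quasimodular if and only if $F(\tau)$ is algebraic over $\Kc\big(H(g\tau):H\in\Ef\big)$ for some $g\in\SL_2(\RR)$ which does not act as a translation by an integer.
\end{corollary}

Since $\Ef$ is stable under differentiation, the equation for $F(\tau)$ may involve derivatives of $F(g\tau)$. For $F=\sum_{n\ge0}a_nq^n$ let $L(F,s)=\sum_{n\ge1}a_nn^{-s}$ and $\Lambda_F(s)=(2\pi)^{-s}\Gamma(s)L(F,s)$. For $F\in\Ef$ this function is meromorphic on $\CC$ by \cite[Proposition~1.7]{Yu}. The next theorem concerns both parts of Hecke's theory, the functional equation and the Euler product.

\begin{theorem}\label{thm:L}
Let $F=\sum_{n\ge0}a_nq^n\in\Ef$.
\begin{enumerate}
\item Suppose that $\Lambda_F(s)=N^{-s}\Lambda_H(\kappa-s)$ in some left half-plane, where $N>0$, $\kappa\in\CC$, and $H=\sum_{n\ge1}b_nq^n$ is any series with polynomially bounded coefficients. Then $F$ is quasimodular.
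\item Let $p$ be a prime. There is a nontrivial linear recursion $\sum_{j=0}^ec_ja_{p^jn}=0$, valid for all $n\ge1$, if and only if $F$ is the sum of a quasimodular form and a linear combination of the $G_w^{(m)}$.
\end{enumerate}
\end{theorem}

In contrast to \cite[Theorem~1.8]{Yu}, part (i) prescribes neither the weight, nor the conductor, nor the dual series. A recursion as in (ii) exists whenever $L(F,s)$ has an Euler factor at $p$ which is rational in $p^{-s}$.

\begin{remark}
Our theorems take the algebra $\Ef$ as given. They do not determine the relations at a single argument, which are the subject of the dimension conjecture discussed in \cite{BKM}. We also do not treat the mixed situation in which some arguments are rational M\"obius transforms of each other and others are related by algebraic functions of higher degree.
\end{remark}

The proofs begin by rewriting Yu's formula as an ordered product in a pro-unipotent group of automorphisms of $\Ef$. Its Lie algebra $\qq$ plays the role which the derivations of Bachmann and Burmester \cite{BB} play for formal multiple Eisenstein series. We then approach the real line along a horocycle and apply Ratner's theorem. This separates multiple Eisenstein series from all functions which continue across the boundary, and it proves Theorem~\ref{thm:ALW}. Aslanyan \cite{As} recently used Ratner's theorem for a rescaling of the same kind in the setting of the $j$-function.

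Theorem~\ref{thm:moebius} needs two more steps. For Hecke translates we compare the jumps at different cusps and find that the ideal of relations is stable under $[\qq,\qq]$, acting on each argument separately. For translates under $\Gamma$ a single boundary interval is not enough. For example, $G_3|_3\gamma\pm G_3$ continues across a half-line for each choice of sign, see \cite[Example~1.6]{Yu}. Here we construct derivations from the two sides of a singular point and take their difference.

Section~\ref{sec:prelim} collects the results that we quote and introduces $\qq$. The product formula is in Section~\ref{sec:product}. Theorem~\ref{thm:ALW} is proved in Section~\ref{sec:boundary}. Section~\ref{sec:hecke} deals with Hecke translates, and Section~\ref{sec:moebius} proves Theorem~\ref{thm:moebius} and Corollary~\ref{cor:criterion}. The $L$-functions are treated in Section~\ref{sec:L}.

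\section{Preliminaries}\label{sec:prelim}

In this section we state the known facts that we use, and we attach a Lie algebra of derivations to $\Ef$. For $g\in\SL_2(\RR)$ with bottom row $(c,d)$ put $(f|_kg)(\tau)=(c\tau+d)^{-k}f(g\tau)$. We omit $k$ when it is the weight, and we extend this convention linearly to sums of terms of different weights. Let $\Ef^{\mathrm{adm}}$ be the span of $1$ and the admissible series.

\begin{theorem}[{\cite[Main Theorems~A and~B]{BKa}, \cite[Main Theorem~D]{BKM}}]\label{thm:BK}
The algebra $\Ef=\bigoplus_k\Ef_k$ is graded. It is obtained by extension of scalars from the $\QQ$-span of $1$ and the multiple Eisenstein series, and this $\QQ$-span is stable under $2\pi i\,d/d\tau$. Moreover $\Ef$ is a polynomial ring in $G_2$ over $\Ef^{\mathrm{adm}}$. Put $\delta=-\pi i\,\partial/\partial G_2$, and let $W$ be multiplication by $k$ on $\Ef_k$. Then $[\delta,d/d\tau]=W$.
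\end{theorem}

Our $\delta$ is $2\pi i$ times the one in \cite{BKa}. Put $\iota=(-1)^W$. For a multiple Eisenstein series $G$ of weight $k$, Yu defines $G^\flat(\tau)=(-1)^k\overline{G(-\bar\tau)}$. By Theorem~\ref{thm:BK}, the rule $G\mapsto G^\flat$ extends to a $\CC$-linear multiplicative map $\beta$ on $\Ef$. For $u=-d/c\in\QQ$ in lowest terms with $c\ge1$, let $\gamma_u\in\Gamma$ have bottom row $(c,d)$.

\begin{theorem}[{\cite[Lemma~4.6 and Theorem~1.5]{Yu}}]\label{thm:Yu}
\begin{enumerate}
\item If $G$ is a multiple Eisenstein series of weight $k$, then $\beta G-G$ is a real linear combination of $1$ and multiple Eisenstein series, and it lies in $\bigoplus_{j\le k-3}\Ef_j$.
\item For $F\in\Ef^{\mathrm{adm}}$ of weight $k$ and $x\in\QQ$ we have, with absolute convergence,
\[
 F|_k\gamma_x=(-1)^kF+\sum_{u\in\QQ,\ u\ge x}(F-\beta F)|_k\gamma_u.
\]
\end{enumerate}
\end{theorem}

Part (i) is read off from the proof of \cite[Lemma~4.6]{Yu}. The coefficients occurring there are multiple zeta values of odd weight, hence of weight at least three. See also \cite[Section~2.1]{Ki}.

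Thus $\beta$ is a unipotent automorphism of $\Ef$. On the real span of $1$ and the multiple Eisenstein series, $\beta\iota$ is complex conjugation of the Fourier coefficients. Hence $\iota\beta\iota=\beta^{-1}$, and therefore
\[
 \log\beta=\sum_{w\ge3\text{ odd}}\xi_w,
\]
where $\xi_w$ is a derivation of degree $-w$. From now on $w$ and $w'$ denote odd integers $\ge3$. Put $\xi_{w,m}=(\ad\delta)^m\xi_w$ for $m\ge0$. Let $\qq$ be the Lie algebra generated by the $\xi_{w,m}$, and let $\qq'=[\qq,\qq]$. Both are graded and stable under $\ad\delta$.

\begin{lemma}\label{lem:invariants}
\begin{enumerate}
\item $\xi_{w,m}G_{w'}^{(m')}$ is a nonzero constant if $(w,m)=(w',m')$, and it is zero otherwise.
\item The common kernel of $\qq$ on $\Ef$ is $\Mq$.
\item The common kernel of $\qq'$ on $\Ef$ is $\Sf$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The nonconstant Fourier coefficients of $G_w$ are purely imaginary. So $\beta G_w=G_w-2\zeta(w)$, and $\beta$ fixes $G_w^{(m)}$ for $m\ge1$. Theorem~\ref{thm:BK} gives $\delta G_w^{(m)}=m(w+m-1)G_w^{(m-1)}$. The claim follows on expanding $(\ad\delta)^m\xi_w$.

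(ii) The algebra $\Mq$ is fixed by $\beta$ and stable under $\delta$, so $\qq$ annihilates it. Conversely, the common kernel is a graded $\delta$-stable algebra which contains $G_2$. Hence it is generated by $G_2$ and its homogeneous admissible elements. Such an element $F$ of weight $k$ satisfies $F|_k\gamma_0=(-1)^kF$ by Theorem~\ref{thm:Yu}~(ii). So $F$ is modular if $k$ is even. If $k$ is odd, we take $\gamma_0=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and apply it twice to get $F=0$.

(iii) By (i) and (ii), $\qq'$ annihilates $\Sf$. On the common kernel of $\qq'$, the $\xi_{w,m}$ are commuting locally nilpotent derivations, and almost all of them vanish on any given element. By (i), suitable multiples of the $G_w^{(m)}$ are dual coordinates. Taylor's formula then writes each element of this kernel as a polynomial in the $G_w^{(m)}$ with coefficients annihilated by $\qq$.
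\end{proof}

\begin{remark}\label{rem:G35}
The Fourier expansion in \cite{GKZ} gives $\beta G_{3,5}=G_{3,5}+10\zeta(5)(G_3-\zeta(3))$. Hence $\xi_3G_{3,5}=0$, $\xi_5G_{3,5}=10\zeta(5)G_3$ and $[\xi_3,\xi_5]G_{3,5}=-20\zeta(3)\zeta(5)$. By Lemma~\ref{lem:invariants}~(iii), $G_{3,5}$ is transcendental over $\Sf$.
\end{remark}

\section{The transformation formula as a product}\label{sec:product}

In this section we solve the recursion in Theorem~\ref{thm:Yu}~(ii). Let $Q$ be the group of automorphisms $\exp\xi$ of $\Ef$, where $\xi$ lies in the completion of $\qq$ with respect to the degree. It acts on each finite-dimensional space $\Ef_{\le k}=\bigoplus_{j\le k}\Ef_j$ through a unipotent algebraic group. All statements on convergence and holomorphy refer to these spaces.

For $g\in\SL_2(\RR)$ with bottom row $(c,d)$ put
\[
 j_g(\tau)=\exp\Big(\frac{c\,\delta}{c\tau+d}\Big)(c\tau+d)^W.
\]
Since $\delta$ has degree $-2$, we have $j_{gg'}(\tau)=j_{g'}(\tau)j_g(g'\tau)$. Also $j_{-1}=\iota$.

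A \emph{direction} is a nonzero real row vector up to positive scalars. We orient the circle of directions so that it runs from $\ell_0=(0,1)$ through the vectors $(1,-x)$, with $x$ increasing, to $-\ell_0$. The right action of $\SL_2(\RR)$ preserves this orientation. If a rational direction $\ell$ is represented by the bottom row $(c,d)$ of $\gamma\in\Gamma$, put
\[
 \theta_\ell(\tau)=j_\gamma(\tau)\,\beta\,j_\gamma(\tau)^{-1}
 =\exp\Big(\sum_{w,m}\frac{c^m}{m!\,(c\tau+d)^{w+m}}\,\xi_{w,m}\Big)\in Q.
\]
We have $\theta_\ell(\tau)-1=O(|c\tau+d|^{-3})$ locally uniformly on $\HH$. So for every arc $J$ of directions the product
\[
 \Theta_J(\tau)=\prod_{\ell\in J\text{ rational}}\theta_\ell(\tau)\in Q,
\]
ordered from left to right along $J$, converges absolutely and locally uniformly. The same estimate shows that $\Theta_J$ continues holomorphically across every $x\in\RR$ for which neither of the directions $\pm(1,-x)$ lies in the closure of $J$. The cocycle relation for $j$ gives
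\begin{equation}\label{eq:Theta}
 \Theta_{J\gamma}(\tau)=j_\gamma(\tau)\,\Theta_J(\gamma\tau)\,j_\gamma(\tau)^{-1}\qquad(\gamma\in\Gamma).
\end{equation}
In particular $\Theta_{-J}=\iota\Theta_J\iota$.

Let $\chi_\tau\colon\Ef\to\CC$ be evaluation at $\tau$. In Section~\ref{sec:moebius} we will also have to keep track of the product over a half circle. We therefore put
\[
 \mu(\tau)=\Theta_{[\ell_0,-\ell_0)}(\tau)\,\iota,\qquad\Psi(\tau)=(\chi_\tau,\mu(\tau)).
\]
Then $\Psi(\tau)$ lies in the set $Y$ of pairs $(\chi,\mu)$, where $\chi$ is a character of $\Ef$ and $\mu\in Q\iota$. The group generated by $Q$, the $e^{s\delta}$ and the $t^W$ acts on $Y$ from the right by $(\chi,\mu)A=(\chi\circ A,A^{-1}\mu A)$. We abbreviate $\chi\circ A$ to $\chi A$.

\begin{proposition}\label{prop:product}
We have $\Psi(\tau)\mu(\tau)=\Psi(\tau)$, and for every $\gamma\in\Gamma$
\[
 \Psi(\gamma\tau)=\Psi(\tau)\,\Theta_{[\ell_0,\ell_0\gamma)}(\tau)\,j_\gamma(\tau).
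\]
\end{proposition}

\begin{proof}
For $\ell=\ell_0\gamma$ put $\psi_\ell(\tau)=\chi_{\gamma\tau}j_\gamma(\tau)^{-1}$. By periodicity this depends only on $\ell$. We write the index $u$ for the direction $(1,-u)$. On an admissible $F$ of weight $k$, the characters $\psi_u$ and $\psi_u\theta_u$ take the values $F|_k\gamma_u$ and $(\beta F)|_k\gamma_u$. Both send $G_2$ to $G_2(\tau)$, because $G_2|_2\gamma=G_2-\pi ic/(c\tau+d)$. Since $\Ef=\Ef^{\mathrm{adm}}[G_2]$, Theorem~\ref{thm:Yu}~(ii) gives
\[
 \psi_x=\chi_\tau\iota+\sum_{u\ge x}\psi_u(1-\theta_u)\qquad(x\in\QQ)
\]
on all of $\Ef$. As $1-\theta_u$ lowers the weight, these equations determine the $\psi_x$. They are also satisfied by $\chi_\tau\iota\big(\prod_{u\ge x}\theta_u\big)^{-1}$, as one sees by telescoping finite subproducts and passing to the limit. Consequently
\begin{equation}\label{eq:transport}
 \psi_{\ell'}=\psi_\ell\,\Theta_{[\ell,\ell')}
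\end{equation}
for rational $\ell,\ell'$ such that $[\ell,\ell']$ lies in the half circle $c>0$. We have $\psi_\ell(\gamma\tau)=\psi_{\ell\gamma}(\tau)j_\gamma(\tau)$. By this and \eqref{eq:Theta}, formula \eqref{eq:transport} holds in every $\Gamma$-translate of that half circle. By concatenation it holds for all rational $\ell,\ell'$.

The case $\ell=\ell_0$ is the first component of the asserted formula. If moreover $\ell'=-\ell_0$, we get $\chi_\tau\mu(\tau)=\chi_\tau$. For the second component, \eqref{eq:Theta} gives $\mu(\gamma\tau)=j_\gamma^{-1}\Theta_{[\ell,-\ell)}\iota j_\gamma$ with $\ell=\ell_0\gamma$. It remains to note that
\[
 \Theta_{[\ell_0,\ell)}\Theta_{[\ell,-\ell)}\,\iota=\Theta_{[\ell_0,-\ell_0)}\Theta_{[-\ell_0,-\ell)}\,\iota=\mu\,\Theta_{[\ell_0,\ell)}.\qedhere
\]
\end{proof}

Let $\Rf$ be the algebra of functions on $Y$ generated by the functions $\chi(F)$ with $F\in\Ef$ and by the matrix coefficients of $\mu$. It contains $\Ef$. The action of $t^W$ gives it a grading by nonnegative weights, and $\delta$ and $\qq$ act on it by derivations which lower the weight. For $F\in\Rf$ we write $F(\tau)=F(\Psi(\tau))$. For a direction $\ell=(c,d)$ put
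\[
 F^\ell(\tau)=F\Big(\Psi(\tau)\,\Theta_{[\ell_0,\ell)}(\tau)\exp\Big(\frac{c\,\delta}{c\tau+d}\Big)\Big).
\]
Thus $F^{\ell_0}(\tau)=F(\tau)$. The product over the full circle is $\mu^2$, which fixes $\Psi$. So it does not matter how often the path from $\ell_0$ to $\ell$ winds around the circle. Proposition~\ref{prop:product} and \eqref{eq:Theta} now give
\begin{equation}\label{eq:equivariance}
 F^\ell|_k\gamma=F^{\ell\gamma}\qquad(F\in\Rf\text{ of weight }k,\ \gamma\in\Gamma).
\end{equation}
By the absolute and locally uniform convergence of $\Theta$, the function $F^\ell(\tau)$ is left continuous in $\ell$. It is continuous in $(\tau,\ell)$ at every point where $\ell$ is irrational.

\section{Boundary behaviour and the proof of Theorem~\ref{thm:ALW}}\label{sec:boundary}

In this section we study relations near an interval of the real line. A \emph{triangular system} is a tuple $b=(b_1,\dots,b_n)$ of upper triangular matrices in $\SL_2(\RR)$ with positive diagonal entries, each proportional to a rational matrix. The group $\Gamma_b=\Gamma\cap\bigcap_ib_i^{-1}\Gamma b_i$ has finite index in $\Gamma$. We grade $\Rf^{\otimes n}$ by total weight. For $P=F_1\otimes\cdots\otimes F_n$ with homogeneous $F_i$ put
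\[
 P^\ell=\prod_iF_i^{\ell b_i^{-1}}\big|b_i,\qquad\ev_b(P)=P^{\ell_0}=\prod_iF_i|b_i,
\]
and extend linearly. Let $I_b$ be the ideal spanned by the homogeneous elements of $\ker\ev_b$, and put $R_b=\Rf^{\otimes n}/I_b$.

\begin{lemma}\label{lem:directions}
Let $P\in\Rf^{\otimes n}$ be homogeneous. If $P^\ell=0$ for one direction $\ell$, then $P^\ell=0$ for all directions.
\end{lemma}

\begin{proof}
By \eqref{eq:equivariance} we have $P^\ell|\gamma=P^{\ell\gamma}$ for $\gamma\in\Gamma_b$. Since $\Gamma_b$ is a lattice containing $-1$, its orbits on the circle of directions are dense. Now use left continuity.
\end{proof}

Put $n_t=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$. The next lemma is a standard consequence of Ratner's theorem.

\begin{lemma}\label{lem:ratner}
Let $\Gamma_1,\dots,\Gamma_m$ have finite index in $\Gamma$, and let $h_1,\dots,h_m\in\SL_2(\RR)$. Assume that the points $h_a\infty$ are irrational and pairwise inequivalent under $\GL_2(\QQ)$. Then every point of $\prod_a\Gamma_a\backslash\SL_2(\RR)$ is a limit point of $(\Gamma_ah_an_t)_a$ as $t\to+\infty$.
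\end{lemma}

\begin{proof}
By \cite{Ra}, the forward trajectory is equidistributed in a closed orbit of finite volume of a closed connected subgroup $L$ which contains the diagonal flow. No projection of the trajectory is periodic, so each projection is equidistributed \cite{DS}. Hence $L$ maps onto each factor. In particular it is semisimple without compact factors.

Suppose that $L$ is not the whole product. By Goursat's lemma, its Lie algebra projects in two factors $a\ne a'$ to the graph of conjugation by some $c\in\PGL_2(\RR)$. This element commutes with $n_t$, so it fixes $\infty$. The stabilizer of the starting point is a lattice in $L$. By the Borel density theorem, $c'=h_ach_{a'}^{-1}$ conjugates a Zariski dense subgroup of $\Gamma$ into $\Gamma$. Such a subgroup spans the algebra of rational $2\times2$ matrices, so $c'\in\PGL_2(\QQ)$. This contradicts $c'h_{a'}\infty=h_a\infty$.
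\end{proof}

For an open interval $U\subset\RR$, let $\Kc_U$ be the field of germs of meromorphic functions along $U$. Suppose that $\phi$ is real analytic on $U$ with $\phi'>0$. We fix a branch of $\sqrt{\phi'}$ and put $f|_k\phi=(\sqrt{\phi'})^k\,f\circ\phi$. This function is defined just above $U$.

\begin{proposition}\label{prop:boundary}
Let $\phi_1,\dots,\phi_m$ be geodesically independent real analytic functions on $U$ with positive derivative, and let $b^1,\dots,b^m$ be triangular systems. Then
\[
 \kappa\otimes P_1\otimes\cdots\otimes P_m\longmapsto\kappa\prod_a\ev_{b^a}(P_a)\big|\phi_a\qquad(P_a\text{ homogeneous})
\]
defines an injective map on $\Kc_U\otimes R_{b^1}\otimes\cdots\otimes R_{b^m}$. In particular $\ker\ev_b=I_b$ for every triangular system $b$.
\end{proposition}

\begin{proof}
Choose a homogeneous basis of each $R_{b^a}$. Suppose that there is a relation
\begin{equation}\label{eq:relation}
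 \sum_\nu\kappa_\nu\prod_aP_{\nu,a}^{\ell_0}\big|\phi_a=0
\end{equation}
with nonzero $\kappa_\nu\in\Kc_U$ and distinct tuples $(P_{\nu,a})_a$ of basis elements. Let $k_{\nu,a}$ be the weight of $P_{\nu,a}$. Choose $x_0\in U$ such that all $\kappa_\nu(x_0)$ are finite and nonzero, and the $\phi_a(x_0)$ are irrational and pairwise inequivalent under $\GL_2(\QQ)$. This excludes only countably many points.

Put $\sigma(z)=x_0-1/z$. There is $h_a\in\SL_2(\RR)$ with
\[
 \phi_a\circ\sigma=h_a\circ\omega_a,\qquad\omega_a(z)=z+O(1/z)\quad(z\to\infty).
\]
Then $h_a\infty=\phi_a(x_0)$, and we may assume that the lower left entry of $h_a$ is positive. Let $u_a\in\SL_2(\RR)$ be arbitrary elements for which $\ell_a=\ell_0u_a^{-1}$ is irrational. By Lemma~\ref{lem:ratner} there is a sequence $t\to+\infty$ with
\[
 h_an_t=\gamma_{a,t}u_{a,t},\qquad\gamma_{a,t}\in\Gamma_{b^a},\qquad u_{a,t}\to u_a.
\]
Since $\ell_0h_an_t\to\ell_0$, the directions $\ell_0\gamma_{a,t}$ tend to $\ell_a$. Let $P\in R_{b^a}$ have weight $k$. Then
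\begin{align*}
 (i+t)^{-k}\big(P^{\ell_0}|\phi_a\big)(\sigma(i+t))
 &=(\epsilon_a^k+o(1))\,\big(P^{\ell_0\gamma_{a,t}}\big|u_{a,t}\big)(\omega_a(i+t)-t)\\
 &\longrightarrow\epsilon_a^k\,\big(P^{\ell_a}|u_a\big)(i),
\end{align*}
where the sign $\epsilon_a$ depends only on the branch of $\sqrt{\phi_a'}$. We evaluate \eqref{eq:relation} at $\sigma(i+t)$ and keep the terms of largest total weight. This gives
\begin{equation}\label{eq:limit}
 \sideset{}{'}\sum_\nu\pm\kappa_\nu(x_0)\prod_a\big(P_{\nu,a}^{\ell_a}\big|u_a\big)(i)=0,
\end{equation}
where the sum is nonempty and the signs do not depend on the $u_a$.

Now multiply $u_a$ on the right by the upper triangular matrix with positive diagonal which sends $i$ to a given $z_a\in\HH$. This does not change $\ell_a$, and the factor in \eqref{eq:limit} becomes
\[
 (\Ima z_a)^{k_{\nu,a}/2}\,\big(P_{\nu,a}^{\ell_a}\big|u_a\big)(z_a).
\]
For fixed $a$, distinct basis elements give linearly independent functions of $z_a$. Indeed, the operator $(\Ima z)\,\partial/\partial\bar z$ separates the weights, and in a fixed weight we apply Lemma~\ref{lem:directions}. Since $z_1,\dots,z_m$ are independent variables, \eqref{eq:limit} is impossible. The last assertion is the case $m=1$ and $\phi_1(\tau)=\tau$.
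\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ALW}]
We use induction on $n$, the case $n=0$ being trivial. Suppose that $\sum_\nu\kappa_\nu\prod_iF_{\nu,i}(\tau_i)=0$, with nonzero $\kappa_\nu$ and distinct tuples $(F_{\nu,i})_i$ taken from a homogeneous basis of $\Ef$.

Choose a point of $\Omega$ at which all $\kappa_\nu$ are holomorphic and nonzero, all $d\tau_i$ are nonzero, and the values of the $\tau_i$ are pairwise inequivalent under $\GL_2(\QQ)$. We restrict to the normalization of a general algebraic curve through this point. So we may assume that $V$ is a compact Riemann surface with finitely many points removed. We may also assume that $\Omega$ is a connected component of the set where all $\Ima\tau_i$ are positive.

The function $\tau_1$ takes values in the lower half-plane, so the boundary of $\Omega$ is infinite. It is contained in the union of the real algebraic curves $\Ima\tau_i=0$. Hence there is a boundary point at which no $d\tau_i$ vanishes and near which all those curves which pass through it coincide. Let $J$ be the set of indices of these curves, say $1\in J$, and use $\tau_1$ as a local coordinate. On a small interval $U$, the $\tau_i$ with $i\in J$ are real analytic with positive derivative. The $\kappa_\nu$ and the $F_{\nu,i}(\tau_i)$ with $i\notin J$ lie in $\Kc_U$.

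Apply Proposition~\ref{prop:boundary}, with each triangular system consisting of the identity matrix. It shows that the coefficient of each product $\prod_{i\in J}F_{\nu,i}(\tau_i)$ vanishes. This is a nontrivial relation in fewer than $n$ arguments, a contradiction.
\end{proof}

\section{Hecke translates}\label{sec:hecke}

In this section we find derivations which preserve the ideal $I_b$ of a triangular system $b=(b_1,\dots,b_n)$. For a primitive column vector $v\in\ZZ^2$, let $t_i(v)>0$ be the number for which $b_iv/t_i(v)$ is primitive in $\ZZ^2$. Grouping the terms of $G_w$ by lines through the origin gives
\begin{equation}\label{eq:Gw}
 G_w|b_i=\zeta(w)\sum_{\substack{\gcd(c,d)=1\\ 0\prec c\tau+d}}\frac{t_i\big({}^t(d,-c)\big)^w}{(c\tau+d)^w}\,.
\end{equation}
The Lie algebra $\qq^n$ acts on $\Rf^{\otimes n}$ factor by factor, and $\delta$ acts diagonally. Let $\hh_b\subset\qq^n$ be generated by the elements
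\begin{equation}\label{eq:generators}
 \big(t_1(v)^w\xi_{w,m},\dots,t_n(v)^w\xi_{w,m}\big)
\end{equation}
for all $w$, $m$ and $v$. It is stable under $\ad\delta$.

\begin{proposition}\label{prop:stable}
The ideal $I_b=\ker\ev_b$ is graded, and it is stable under $\delta$ and $\hh_b$.
\end{proposition}

\begin{proof}
Let $P\in I_b$ be homogeneous. Then $P^\ell=0$ for all $\ell$ by Lemma~\ref{lem:directions}. We first let $\ell=(-1,x)$ with $x\to+\infty$, as in the argument of \cite{BKa} for $n=1$. This direction tends to $\ell_0$ from the left, and $\Theta_{[\ell,\ell_0)}=1+O(x^{-2})$. Hence
\[
 P^\ell=\ev_b(P)+\frac{\ev_b(\delta P)}{\tau-x}+O(x^{-2}),
\]
and $\delta P\in I_b$.

Next let $\ell$ tend to $\ell_0$ from the right. Then $\Theta_{[\ell_0,\ell)}\to\beta$. Let $\alpha_i$ be the upper left entry of $b_i$. For $F$ of weight $k$ we obtain
\[
 F^{\ell b_i^{-1}}\big|b_i\longrightarrow\alpha_i^k(\beta F)(b_i\tau)=\Big(\exp\Big(\sum_w\alpha_i^w\xi_w\Big)F\Big)\Big|b_i.
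\]
So $I_b$ is stable under $\bigotimes_i\exp(\sum_w\alpha_i^w\xi_w)$, and hence under its logarithm. Since $I_b$ is graded, it is stable under each homogeneous component $(\alpha_i^w\xi_w)_i$.

Finally let $\rho\in\Gamma$ have first column $v$. Choose $\gamma_i\in\Gamma$ such that the matrices $b_i'=\gamma_ib_i\rho$ form a triangular system $b'$. The upper left entry of $b_i'$ is $t_i(v)$. By \eqref{eq:equivariance} we have $\ev_{b'}(P)=P^{\ell_0\rho^{-1}}|\rho$ for every homogeneous $P$. So $I_{b'}=I_b$ by Lemma~\ref{lem:directions}. The previous step, applied to $b'$, gives stability under \eqref{eq:generators} for $m=0$. Brackets with $\delta$ give all $m$.
\end{proof}

The functions $t_i^w$ can be linearly dependent, as Example~\ref{ex:hecke} shows. The dependence disappears when we take two cusps at a time.

\begin{lemma}\label{lem:two-cusps}
Assume that the cosets $\Gamma b_i$ are distinct.
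\begin{enumerate}
\item For all $w$ and $w'$, the $n$ functions $(v,v')\mapsto t_i(v)^wt_i(v')^{w'}$ are linearly independent.
\item We have $[\hh_b,\hh_b]=(\qq')^n$. If $n\le2$, then $\hh_b=\qq^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $M_i\subset\ZZ^2$ be the scalar multiple of $b_i^{-1}\ZZ^2$ for which $\ZZ^2/M_i$ is cyclic. These lattices are distinct. Write $o_M(v)$ for the order of $v$ modulo $M$. Then $t_i(v)$ is a constant multiple of $o_{M_i}(v)^{-1}$. The order is a product of local orders, and primitive vectors can be prescribed independently modulo powers of finitely many primes. It therefore suffices to treat lattices
\[
 M=\ZZ u+p^j\ZZ^2,\qquad o_M(v)=\frac{p^j}{\gcd(p^j,\det(u,v))}\,,
\]
where $p$ is a fixed prime and $u$ is primitive.

Suppose that $\sum_Mc_Mo_M(v)^{-w}o_M(v')^{-w'}=0$ is a nontrivial relation. Let $M_1=\ZZ v_1+p^e\ZZ^2$ have maximal index among the lattices with $c_M\ne0$. Then $e\ge1$. Choose a primitive $v_2\equiv v_1\bmod p^{e-1}$ with $v_2\notin M_1$, and put $M_2=\ZZ v_2+p^e\ZZ^2$. For every other $M$ of index at most $p^e$ we have $o_M(v_1)=o_M(v_2)$. Moreover $o_{M_1}(v_2)=o_{M_2}(v_1)=p$. Subtracting the relations for $v=v_1$ and $v=v_2$ gives
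\[
 c_{M_1}o_{M_1}(v')^{-w'}=c_{M_2}o_{M_2}(v')^{-w'}.
\]
The choices $v'=v_1$ and $v'=v_2$ give $c_{M_1}=0$, a contradiction.

(ii) By (i), the brackets of two elements \eqref{eq:generators} span a space which contains $[\xi_{w,m},\xi_{w',m'}]$ in each single factor. Since all $t_i(v)$ are nonzero, further brackets give $\qq'$ in each factor. If $n=2$, then (i) shows that $t_1^w$ and $t_2^w$ are not proportional. So for $n\le2$ each $\xi_{w,m}$ already occurs in each single factor.
\end{proof}

\section{Proof of Theorem~\ref{thm:moebius} and Corollary~\ref{cor:criterion}}\label{sec:moebius}

Let $g_1,\dots,g_n$ be as in Theorem~\ref{thm:moebius}, and put $x_i=g_i^{-1}\infty$. Our statements are unchanged if all $g_i$ are multiplied on the right by the same matrix. So we assume that all $x_i$ are finite.

We put $g_i$ and $g_j$ in the same class if $g_ig_j^{-1}$ is proportional to a rational matrix. For each class $a$ choose $\phi_a\in\SL_2(\RR)$ such that $g_i\phi_a^{-1}$ is proportional to a rational matrix for the $g_i$ in this class, and such that no $x_j$ is a pole of $\phi_a$. Let $b^a$ be a triangular system which represents the distinct cosets $\Gamma g_i\phi_a^{-1}$ of this class. We label the members $b_\nu$ of all these systems by one index $\nu$. After changing the signs of some $g_i$, we have
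\[
 g_i=\gamma_i\,b_{\nu(i)}\,\phi_{a(i)},
\]
where $\gamma_i\in\Gamma$ has positive lower left entry. If $x_i=x_j$ and $\nu(i)=\nu(j)$, then $g_i\tau-g_j\tau$ is an integer, so $i=j$. Put $\hh=\bigoplus_a\hh_{b^a}$, and write its elements as $\xi=(\xi_\nu)_\nu$.

\begin{proposition}\label{prop:derivations}
Let $K\subset\Kc$ be a finitely generated extension of $\CC(\tau)$, let $k\ge0$, and let $\mathcal F$ be the field generated over $K$ by the $F|g_i$ with $F\in\Ef_{\le k}$ and $1\le i\le n$. For every $x\in\{x_1,\dots,x_n\}$ and $\xi\in\hh$ there is a $K$-linear derivation $D\colon\mathcal F\to\Mer(\HH)$ such that, for $F\in\Ef_{\le k}$,
\[
 D(F|g_i)=\begin{cases}(\xi_{\nu(i)}F)|g_i&\text{if }x_i=x,\\ 0&\text{if }x_i\ne x.\end{cases}
\]
\end{proposition}

\begin{proof}
We regard all operators as matrices acting on $\Ef_{\le k}$. For $b_\nu$ in the system $b^a$, let $z_\nu=b_\nu\phi_a\tau$, and let $\lambda_\nu$ be the automorphy factor $c\tau+d$ of $b_\nu\phi_a$. Put
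\[
 (\chi_\nu,\mu_\nu)=\Psi(z_\nu)\,\lambda_\nu^{-W}.
\]
The coordinates of these pairs generate a ring $R\subset\Mer(\HH)$. By Proposition~\ref{prop:boundary}, $R\cong\bigotimes_aR_{b^a}$. By Proposition~\ref{prop:stable}, each $\xi\in\hh$ defines a derivation of $R$. It is given by
\begin{equation}\label{eq:on-R}
 \chi_\nu\longmapsto\chi_\nu\xi_\nu,\qquad\mu_\nu\longmapsto\mu_\nu\xi_\nu-\xi_\nu\mu_\nu.
\end{equation}

\emph{Step 1: two formulas for $F|g_i$.} Write $\nu=\nu(i)$, $a=a(i)$ and $\ell_i=\ell_0\gamma_i$, and put
\[
 A_i=\lambda_\nu^W\,\Theta_{[\ell_0,\ell_i)}(z_\nu)\,\lambda_\nu^{-W},\qquad
 B_i=\lambda_\nu^W\,\iota\,\Theta_{[\ell_i,-\ell_0)}(z_\nu)^{-1}\lambda_\nu^{-W}.
\]
Then $A_i=\mu_\nu B_i$ and $\chi_\nu\mu_\nu=\chi_\nu$. Proposition~\ref{prop:product} and the cocycle relation for $j$ give
\begin{equation}\label{eq:AB}
 F|g_i=\chi_\nu A_ie^{s_i\delta}F=\chi_\nu B_ie^{s_i\delta}F,\qquad s_i=\frac1{\tau-x_i}-\frac{\lambda_\nu'}{\lambda_\nu}\,.
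\end{equation}
The function $s_i\in\CC(\tau)$ depends only on $x_i$ and $a$. The matrix $A_i$ continues holomorphically across every real point $y$ with $z_\nu(x_i)<z_\nu(y)<\infty$. The matrix $B_i$ does so if $-\infty<z_\nu(y)<z_\nu(x_i)$.

Let $J=\{i:x_i=x\}$. For $i\notin J$, one of $A_i$ and $B_i$ is holomorphic at $x$. Adjoin the entries of these matrices to $K$, and call the resulting field $K'$. Let $L$ be the field generated by $K'$ and $R$. By \eqref{eq:AB}, it contains the $F|g_i$ with $i\notin J$. Put
\[
 K_+=K'(A_i:i\in J),\qquad K_-=K'(B_i:i\in J).
\]
Since $A_i=\mu_{\nu(i)}B_i$, the ring $R$ generates the same field $L'$ over $K_+$ and over $K_-$. This field contains $\mathcal F$.

\emph{Step 2: derivations from the two sides of $x$.} There are small intervals $U_+$ to the right of $x$ and $U_-$ to the left of $x$ such that $K_\pm\subset\Kc_{U_\pm}$. By Proposition~\ref{prop:boundary}, $R$ is linearly disjoint over $\CC$ from $K_+$ and from $K_-$. So \eqref{eq:on-R} extends to derivations $D_+$ and $D_-$ of $L'$ which vanish on $K_+$ and $K_-$ respectively. The difference $D_+-D_-$ vanishes on $L$. For $i\in J$ and $\nu=\nu(i)$ we find
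\begin{equation}\label{eq:difference}
 (D_+-D_-)A_i=-D_-(\mu_\nu B_i)=(\xi_\nu-\mu_\nu\xi_\nu\mu_\nu^{-1})A_i.
\end{equation}

\emph{Step 3: generation.} Let $\mathfrak n$ be the image of $\hh$ under $\xi\mapsto(\xi_{\nu(i)})_{i\in J}$, acting on $\Ef_{\le k}$. It is a finite-dimensional nilpotent Lie algebra. The indices $\nu(i)$ with $i\in J$ are distinct. Hence $[\mathfrak n,\mathfrak n]$ is the image of $(\qq')^J$, by Lemma~\ref{lem:two-cusps}.

Let $\mathfrak d$ be the set of $\eta\in L\otimes\mathfrak n$ for which there is an $L$-linear derivation $D_\eta$ of $L'$ with $D_\eta A_i=\eta_iA_i$ for all $i\in J$. It is a Lie algebra over $L$. Let $\xi$ be one of the generators \eqref{eq:generators}. It has odd degree and $\mu_\nu\in Q\iota$, so $\mu_\nu\xi_\nu\mu_\nu^{-1}\equiv-\xi_\nu$ modulo $L\otimes\qq'$. By \eqref{eq:difference}, $\mathfrak d$ contains an element congruent to the image of $2\xi$ modulo $L\otimes[\mathfrak n,\mathfrak n]$. Thus $\mathfrak d$ maps onto the abelianization of $L\otimes\mathfrak n$. Since $\mathfrak n$ is nilpotent, $\mathfrak d=L\otimes\mathfrak n$.

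Taking $L'$-linear combinations, we obtain $D_\eta$ for every $\eta\in L'\otimes\mathfrak n$. Conjugation by $(A_ie^{s_i\delta})_{i\in J}$ preserves $L'\otimes\mathfrak n$. Indeed, $\mathfrak n$ contains the image of $(\qq')^J$, each $\hh_{b^a}$ is stable under $\ad\delta$, and for $i\in J$ the function $s_i$ depends only on $a(i)$. Given $\xi\in\hh$, we may therefore take $\eta_i=A_ie^{s_i\delta}\xi_{\nu(i)}e^{-s_i\delta}A_i^{-1}$. By \eqref{eq:AB}, $D=D_\eta$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moebius}]
A relation involves only finitely many functions. We choose $K$ and $k$ in Proposition~\ref{prop:derivations} large enough to cover all of them.

(i) Let $\mathfrak B\subset\Ef$ be the subalgebra generated by $\Ef_{\le k}$. The Lie algebra $\qq'$ acts on it through a unipotent algebraic group. Rational invariants of a unipotent group are quotients of regular invariants \cite[Section~3.2]{PV}. By Lemma~\ref{lem:invariants}~(iii), $F_1,\dots,F_r$ are therefore algebraically independent over the field of invariants. By Rosenlicht's theorem, rational invariants separate the generic orbits \cite[Section~2.3]{PV}. So $\qq'$ spans all derivations of the fraction field of $\mathfrak B$ over the field of invariants. Hence there are $\eta_1,\dots,\eta_r\in\qq'$ with $\det(\eta_lF_j)\ne0$.

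Fix $i$ and $l$. By Lemma~\ref{lem:two-cusps}, $\hh$ contains the element with entry $\eta_l$ at $\nu(i)$ and zero elsewhere. Proposition~\ref{prop:derivations} with $x=x_i$ gives a derivation which sends $F|g_i$ to $(\eta_lF)|g_i$ and annihilates $F|g_{i'}$ for $i'\ne i$. These $nr$ derivations annihilate $K$ and all $f|g_{i'}$ with $f\in\Sf\cap\Ef_{\le k}$. Since $\qq'$ is graded, we may take the $\eta_l$ homogeneous. Then the derivation sends $F_j(g_i\tau)$ to $(\eta_lF_j)(g_i\tau)$ times a power of the automorphy factor which does not depend on $j$. So the Jacobian matrix on the $F_j(g_i\tau)$ is block diagonal and invertible. This proves (i).

(ii) One implication is trivial. For the other, apply Proposition~\ref{prop:derivations} to all $x$ and all generators \eqref{eq:generators}. The resulting derivations annihilate $K$ and the translates of quasimodular forms. By Lemma~\ref{lem:invariants}~(i), their Jacobian matrix on the given functions $G_w^{(m)}|g_i$ is constant. It splits into blocks according to $(w,m,x_i,a(i))$, and the column of $i$ in a block is a fixed nonzero multiple of the function $t_{\nu(i)}^w$.

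If the family is algebraically dependent over $K_0$, there is thus a nontrivial relation $\sum_ic_it_{\nu(i)}^w=0$ within one block. In this block the matrices $\gamma_ib_{\nu(i)}$ have the same bottom row up to positive factors. So there is $\rho\in\Gamma$ for which the $b_i'=\gamma_ib_{\nu(i)}\rho$ form a triangular system. Its functions are $v\mapsto t_{\nu(i)}(\rho v)$. By \eqref{eq:Gw} we get $\sum_ic_iG_w|b_i'=0$. We differentiate $m$ times and substitute $\rho^{-1}\phi_a\tau$ for $\tau$. The result is a nontrivial linear relation over $\CC$ between the $G_w^{(m)}(g_i\tau)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:criterion}]
For quasimodular $F$ we can take $g\tau=-1/\tau$. Conversely, let $F\notin\Mq$. By Lemma~\ref{lem:invariants}~(ii), some $\xi_{w,m}F$ is nonzero. For $n=2$, each system $b^a$ has at most two members. So $\hh$ is the full product of copies of $\qq$, by Lemma~\ref{lem:two-cusps}~(ii). Proposition~\ref{prop:derivations} then gives a derivation which does not annihilate $F(g_1\tau)$ but annihilates $K$ and all $H(g_2\tau)$ with $H\in\Ef_{\le k}$. Since $K$ and $k$ can be arbitrarily large, $F(g_1\tau)$ is transcendental over $\Kc(H(g_2\tau):H\in\Ef)$.
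\end{proof}

\section{$L$-functions and the proof of Theorem~\ref{thm:L}}\label{sec:L}

Let $F\in\Ef$. By \cite[Proposition~1.7]{Yu}, the series $L(F,s)$ converges absolutely in a right half-plane, all poles of $\Lambda_F$ are real, and $\Lambda_F(s)$ decays exponentially as $|\Ima s|\to\infty$ in every vertical strip.

\begin{proof}[Proof of Theorem~\ref{thm:L}]
(i) We write $F(iy)-a_0$ as an inverse Mellin transform and move the line of integration far to the left, as in \cite[Section~5]{Yu}. Only finitely many poles are crossed. The functional equation and the identity theorem give
\[
 F(\tau)=(-iN\tau)^{-\kappa}H\Big(\frac{-1}{N\tau}\Big)+r(\tau),
\]
where $r$ is a linear combination of functions $\tau^{-\rho}(\log\tau)^j$. In particular $r\in\Kc$. Let $g=\left(\begin{smallmatrix}1&0\\N&1\end{smallmatrix}\right)$. Since $H$ has period $1$, the function $H(-1/(N\tau))$ is invariant under $g$. Hence $F(\tau)\in\Kc F(g\tau)+\Kc$, and Corollary~\ref{cor:criterion} applies.

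(ii) The space in question is spanned by $1$ and the derivatives of order $\ge0$ of the $G_k$ and of the cuspidal Hecke eigenforms. Each of these satisfies a recursion, and so does every linear combination.

Conversely, suppose that a recursion holds with $c_e\ne0$. We may assume $e\ge1$, since otherwise $F$ is constant. Then
\begin{equation}\label{eq:Up}
 \sum_{j=0}^e\frac{c_j}{p^j}\sum_{0\le r<p^j}F\Big(\frac{\tau+r}{p^j}\Big)\in\CC.
\end{equation}
This is a relation for the triangular system of the maps $(\tau+r)/p^j$. Its functions satisfy $t_{j,r}\big({}^t(u,1)\big)=p^{-j/2}\gcd(u+r,p^j)$. The values for $u=0$ and $u=p^{e-1}$ differ only for $j=e$ and $r\in\{0,p^e-p^{e-1}\}$, and at these two places they are interchanged. We apply the difference of the two corresponding generators \eqref{eq:generators} to \eqref{eq:Up}. By Proposition~\ref{prop:stable}, every $\xi_{w,m}F$ has period $1/p$.

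We claim that an element of $\Ef$ with period $1/p$ is constant. By Corollary~\ref{cor:criterion} these elements are quasimodular. By Proposition~\ref{prop:stable}, applied to the system $(1,n_{1/p})$, they form a graded $\delta$-stable space. Suppose that $f$ is a nonzero member of least positive weight $k$. Then $\delta f$ is constant, so $f$ is a multiple of $G_2$ or a modular form. The series $G_2$ does not have period $1/p$. If $f$ is modular, then $(\Ima\tau)^{k/2}|f(\tau)|$ is invariant under $\Gamma$ and $n_{1/p}$. These generate a dense subgroup of $\SL_2(\RR)$, so this function is constant, which is impossible. This proves the claim.

Hence all $\xi_{w,m}F$ are constant, and almost all of them vanish. By Lemma~\ref{lem:invariants}~(i) we can subtract from $F$ a linear combination of the $G_w^{(m)}$ so that the result is annihilated by $\qq$. By Lemma~\ref{lem:invariants}~(ii) the result is quasimodular.
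\end{proof}

\end{document}
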